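\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\tm}{\mathtt m}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weighted energies for quantum hydrodynamics]{A short proof of long-time stability for quantum hydrodynamics on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feola, Iandoli and Murgante showed that, on almost every rectangular torus of dimension $d=2,3$, solutions of size $\e$ of the quantum hydrodynamic system keep that size in $H^s$ for a time $\e^{-1-1/(d-1)}$, up to a logarithm. We give a short, self-contained proof, based on choosing the weight of the Sobolev norm. For fixed physical parameters, a power of the dispersion law works, and the small divisor analysis reduces to one monotonicity formula. A second weight, adapted to the resonances, gives one null set of tori for all values of the parameters, together with a lifespan of order $\e^{-2}$.
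\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the quantum hydrodynamic system
\begin{equation}\tag{QHD}\label{QHD}
\left\{\begin{aligned}
&\pa_t\rho=-\tm\Delta\phi-{\rm div}(\rho\nabla\phi)\\
&\pa_t\phi=-\tfrac12|\nabla\phi|^2-g(\tm+\rho)+\frac{\kappa\,\Delta\rho}{\tm+\rho}
-\frac{\kappa\,|\nabla\rho|^2}{2(\tm+\rho)^2}
\end{aligned}\right.
\end{equation}
on the torus $\T^d_\nu:=\prod_{l=1}^d\R/2\pi\nu_l\Z$, where $\nu\in[1,2]^d$. The unknown $\rho$ has mean zero, and the parameters satisfy
\begin{equation}\label{param}
\tm>0,\quad\kappa>0,\quad g\in C^\infty(\R_+;\R),\quad g(\tm)=0,\quad
\beta:=\frac{\tm g'(\tm)}{\kappa}>0 .
\end{equation}
Write $\Pi_0$ for the mean value on the torus and $\Pi_0^\perp:={\rm id}-\Pi_0$. We prove the following statement. Apart from its last sentence, it is Theorem 1.1 of Feola, Iandoli and Murgante \cite{FIM}.

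\begin{theorem}\label{main}
Let $d\in\{2,3\}$. There are $s_0=s_0(d)$ and a set of full measure of $\nu\in[1,2]^d$ with the following property. Given such a $\nu$, any $s\ge s_0$ and any parameters as in \eqref{param}, one can find $C,\e_0>0$ such that, for $0<\e\le\e_0$, each datum $(\rho_0,\phi_0)\in H_0^s\times H^s$ with
\[
\|\rho_0\|_{s}+\|\Pi_0^\perp\phi_0\|_{s}\le\e
\]
generates a unique solution
\begin{equation}\label{class}
(\rho,\phi)\in C^0\big([0,T_\e);H^s\times H^s\big)\cap C^1\big([0,T_\e);H^{s-2}\times H^{s-2}\big)
\end{equation}
of \eqref{QHD}. It obeys $\|\rho(t)\|_s+\|\Pi_0^\perp\phi(t)\|_s\le C\e$ on $[0,T_\e)$, and
\begin{equation}\label{time}
T_\e\ge\e^{-1-\frac1{d-1}}\log^{-\frac{d+1}2}\big(1+\e^{\frac1{1-d}}\big).
\end{equation}
In fact one can take $T_\e=c\,\e^{-2}$, with $c>0$ independent of $\e$.
\end{theorem}

\smallskip\noindent
{\bf The order of the quantifiers.}
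The null set in Theorem \ref{main} is chosen before the parameters. The small divisor bound \cite[Proposition 3.1]{FIM} is proved for a fixed $\beta$, and its null set must depend on $\beta$, because every torus has exact three-wave resonances for some $\beta$ (Remark \ref{exact}). We treat both readings of the theorem. For fixed parameters, the half page of \S\ref{fixed} contains all the small divisor analysis needed for \eqref{time}. For the theorem as stated, \S\ref{fixed} is replaced by \S\S\ref{triads}--\ref{weight}. The other sections are common to both.

\smallskip\noindent
{\bf Phase space and notation.}
The torus carries its normalized measure. We expand $u=\sum_ju_je^{\ii j\cdot x}$ over the lattice $\Z^d_\nu:=\prod_l\nu_l^{-1}\Z$, and set $\|u\|_s^2:=\sum_j(1+|j|^2)^s|u_j|^2$. The functions in $H^s$ of mean zero form $H^s_0$. If $j=(n_l/\nu_l)_l$ with $n\in\Z^d$, then
\[
|j|^2=\sum_la_ln_l^2,\qquad a:=(\nu_1^{-2},\dots,\nu_d^{-2})\in[\tfrac14,1]^d .
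\]
Thus $|j|\ge\frac12$ for $j\ne0$, and null sets of $\nu$ correspond to null sets of $a$. Constants in $\lesssim$ and $\asymp$ may depend on $d,\nu,s,\tm,\kappa,g$, but never on $\e$ or on frequencies.

\smallskip\noindent
{\bf Ideas of the proof.}
As in \cite{FIM}, the system is turned into a semilinear equation for a complex unknown $w$, with dispersion law
\begin{equation}\label{omega}
\omega(j):=\sqrt{|j|^4+\beta|j|^2}.
\end{equation}
Take any weight $F(j)\asymp|j|^{2s}$. To cancel the cubic part of $\frac d{dt}\sum F(j)|w_j|^2$ one has to control the quotients
\[
\frac{F(j_1)-F(j_2)-F(j_3)}{\omega(j_1)-\omega(j_2)-\omega(j_3)},\qquad j_1+j_2+j_3=0 .
\]
In \cite{FIM} the numerator gains one derivative, and the main effort goes into a precise lower bound for the denominator. We improve the numerator instead.

With $F=\omega^s$, the mean value theorem gains \emph{two} derivatives wherever the denominator is small. A plain union bound over all triples then gives \eqref{time} for fixed $\beta$.

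For arbitrary $\beta$ the denominator may vanish. However, on almost every torus, each frequency scale contains at most one triangle $(j_1,j_2,j_3)$, up to congruence, on which it is very small. We take for $F$ a step function whose jumps make the numerator zero on these triangles.

\smallskip\noindent
{\bf Some comments.}
The proof does without the Vandermonde argument of \cite{FIM}, the high frequency expansion of $\omega$, the matching of two regimes in the measure estimate, and the frequency truncation of the energy. From outside it uses only textbook facts: product and composition estimates in $H^s$, the contraction principle, unique factorization and resultants.

The closest later result is due to Bambusi, Feola and Montalto \cite{BFM}. For a given equation and almost every metric, they reach times $\e^{-r}$ for every $r$, with $s$ large depending on $r$, through a normal form of arbitrary order. Their times are longer than ours, but their hypotheses exclude exact resonances and so do not cover every $\beta$.

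Several of our ingredients are borrowed. Section \ref{NLS} condenses the reduction in \cite{FIM}, which rests on the Madelung transform \cite{Mad} and on the treatment of the zero mode by Faou, Gauckler and Lubich \cite{FGL}. Cubic corrections of the energy descend from Shatah's normal forms \cite{Sha}. Trading a loss of derivatives for a shorter lifespan appears in \cite{Del09,IP}, and Ionescu and Pusateri \cite{IP} also exploit extra smallness of energy symbols near resonances. Lemma \ref{flat} is a form of Bourgain's clustering lemma \cite{Bou}, which Berti and Maspero \cite{BM} extended to flat tori. We prove it by an explicit formula, whose hierarchy of thresholds is modelled on Nekhoroshev's geometry of resonances (see \cite{BLM}). Norms adapted to such clusters are used in \cite{Del10,BM,BLM}, and for nonlinear equations in \cite{FM,BFM,FMM}. We know of no earlier source for Lemma \ref{sparse} or for the choice of jumps in \S\ref{weight}.

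\section{From (QHD) to a Schr\"odinger equation}\label{NLS}
In this section $s>d/2+2$.

\subsection{Madelung transform}
Put $\hbar:=2\sqrt\kappa$, $r:=\sqrt{1+\rho/\tm}$ and $\psi:=re^{\ii\phi/\hbar}$. Then \eqref{QHD} reads
\[
\pa_t(r^2)=-{\rm div}(r^2\nabla\phi),\qquad
\pa_t\phi=-\tfrac12|\nabla\phi|^2-g(\tm r^2)+2\kappa\,\Delta r/r .
\]
These are the imaginary and real parts of the equation $\ii\hbar\pa_t\psi=-2\kappa\Delta\psi+g(\tm|\psi|^2)\psi$, after division by $\psi$. Taking $\sqrt\kappa\,t$ as the new time, we get
\begin{equation}\label{nls}
\ii\pa_t\psi=-\Delta\psi+f(|\psi|^2)\psi,\qquad f(y):=\frac{g(\tm y)}{2\kappa},
\end{equation}
where $f(1)=0$ and $f'(1)=\beta/2$. The condition $\Pi_0\rho=0$ becomes $\Pi_0|\psi|^2=1$, and is preserved by the flow.

We work in a small $H^s$-neighbourhood of the circle of unimodular constants. There $\psi$ has a logarithm, so \eqref{nls} is equivalent to \eqref{QHD} in the class \eqref{class} once $\phi(0)$ is given. The nonlinearity is a smooth map into $H^s$. The contraction principle therefore gives a unique local solution, which continues as long as it stays in a smaller neighbourhood.

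\subsection{The zero mode}
Write $\psi=e^{\ii\theta}(\alpha+z)$ with $\theta=\theta(t)\in\R$, $\Pi_0z=0$ and $\alpha=(1-\Pi_0|z|^2)^{1/2}$. Adding a constant to $\phi$ does not change $z$. Hence $z$ is a smooth function of $(\rho,\Pi_0^\perp\phi)$, with smooth inverse
\[
\rho=\tm(|\alpha+z|^2-1),\qquad\Pi_0^\perp\phi=\hbar\,\Pi_0^\perp\arg(\alpha+z).
\]
Both maps fix the origin, so $\|z\|_s\asymp\|\rho\|_s+\|\Pi_0^\perp\phi\|_s$.

Let $\mathcal N:=f(|\alpha+z|^2)(\alpha+z)$. Equation \eqref{nls} becomes
\[
\ii\pa_t(\alpha+z)-\dot\theta(\alpha+z)=-\Delta z+\mathcal N .
\]
The real part of its mean is $-\alpha\dot\theta=\Re\Pi_0\mathcal N$, whence
\begin{equation}\label{z1}
\ii\pa_tz=-\Delta z+\Pi_0^\perp\mathcal N-\alpha^{-1}(\Re\Pi_0\mathcal N)\,z .
\end{equation}

\subsection{Taylor expansion and diagonalization}
Let $O_k$ denote terms whose $H^s$-norm is $\lesssim\|z\|_s^k$. Since $|\alpha+z|^2-1=z+\bar z+\Pi_0^\perp|z|^2+O_3$, we have
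\[
\mathcal N=\tfrac\beta2\big(z+\bar z+z^2+2|z|^2-\Pi_0|z|^2\big)+\tfrac12f''(1)(z+\bar z)^2+O_3 .
\]
In particular $\Pi_0\mathcal N=O_2$, and \eqref{z1} takes the form
\begin{gather*}
\ii\pa_tz=-\Delta z+\tfrac\beta2(z+\bar z)+\pa_{\bar z}H+O_3,\\
H:=\int_{\T^d_\nu}\Big(\tfrac\beta2|z|^2(z+\bar z)+\tfrac16f''(1)(z+\bar z)^3\Big)dx,
\end{gather*}
where the gradient is taken among functions of mean zero.

Let $\Lambda$ be the Fourier multiplier with symbol $(1+\beta/|j|^2)^{1/4}$, and set $w:=\Lambda\Re z+\ii\Lambda^{-1}\Im z$. This is a symplectic isomorphism of $H^s_0$, and it turns the linear part into the multiplier $\omega(D)$ with symbol \eqref{omega}.

To record the result, write $w^+_j:=w_j$ and $w_j^-:=\overline{w_j}$. For $\sigma\in\{\pm\}^3$ and $\mathbf j\in(\Z^d_\nu\setminus\{0\})^3$, put $w^\sigma_{\mathbf j}:=w^{\sigma_1}_{j_1}w^{\sigma_2}_{j_2}w^{\sigma_3}_{j_3}$. Sums over $(\sigma,\mathbf j)$ are always restricted to $\sum_i\sigma_ij_i=0$.

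\begin{lemma}\label{reduction}
For small solutions, $\|w\|_s\asymp\|\rho\|_s+\|\Pi_0^\perp\phi\|_s$ and
\begin{equation}\label{weq}
\ii\pa_tw=\omega(D)w+\pa_{\bar w}H+\mathcal R,\qquad H=\sum_{\sigma,\mathbf j}H_{\sigma,\mathbf j}\,w^\sigma_{\mathbf j}.
\end{equation}
Here $H$ is real valued, $|H_{\sigma,\mathbf j}|\lesssim1$, $\|\pa_{\bar w}H\|_s\lesssim\|w\|_s^2$ and $\|\mathcal R\|_s\lesssim\|w\|_s^3$. The solution of \eqref{QHD} exists and is unique in the class \eqref{class} as long as $\|w\|_s$ stays below a fixed small constant.
\end{lemma}

\section{Small divisors}
A \emph{triad} is a triple of nonzero vectors of $\Z^d_\nu$ with
\[
j_1+j_2+j_3=0,\qquad|j_1|\ge|j_2|\ge|j_3| .
\]
Note that $|j_1|\le2|j_2|$. We denote by $n_i\in\Z^d$ the integer coordinates of $j_i$, and set
\[
q_i:=|j_i|^2,\qquad\omega_i:=\omega(j_i),\qquad\Omega:=\omega_1-\omega_2-\omega_3 .
\]
We have $\frac14\le q_i\le\omega_i\le q_i+\frac\beta2$. A triad is \emph{near-resonant} if $|\Omega|\le\frac18$. A \emph{weight} is an even function $F$ on $\Z^d_\nu\setminus\{0\}$ with $F(j)\asymp|j|^{2s}$. Our goal is a weight such that, on all near-resonant triads,
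\begin{equation}\label{W}
|F(j_1)-F(j_2)-F(j_3)|\lesssim A\,(|\Omega|+\e)\,|j_1|^{2s}|j_3|^M .
\end{equation}

\begin{proposition}{\bf (Choice of the weight).}\label{weights}

\noindent$(i)$ Fix $\beta>0$. For almost every $\nu$, all $s\ge1$ and all $\e\in(0,1)$, the weight $F=\omega^s$ satisfies \eqref{W} with $M=d+3$ and
\[
A=\log^{5/4}(2+\e^{-1})\quad\text{if }d=2,\qquad A=\e^{-1/2}\quad\text{if }d=3 .
\]
\noindent$(ii)$ There is $M=M(d)\ge2$ such that, for almost every $\nu$, all $\beta>0$ and all $s\ge M$, some weight satisfies \eqref{W} with $A=1$ and $\e=0$.
\end{proposition}

The two parts are proved independently.

\subsection{Fixed parameters}\label{fixed}
\begin{proof}[Proof of Proposition \ref{weights}$(i)$]
Fix $n_1,n_2,n_3$, and move $a$ along a ray $a=ta'$, with $t=a_1$. The order of the $q_i$ is constant on the ray; assume it is that of a triad. Differentiating $\omega_i/\omega_1$ logarithmically gives
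\[
t\frac d{dt}\frac{\Omega}{\omega_1}=\sum_{i=2,3}\frac{\omega_i}{\omega_1}\,\frac{\beta(q_1-q_i)}{2(q_i+\beta)(q_1+\beta)}\ge0 .
\]
Where $|\Omega|\le\frac18$, we have $q_1/q_3\ge\omega_1/\omega_3\ge\frac32$. There the term $i=3$ is $\gtrsim\omega_1^{-1}\asymp|n_1|^{-2}$, uniformly in $a$.

Let $\eta$ be small, and suppose that $|\Omega|\le\eta$ at two points $t,t'$. By monotonicity $|\Omega|/\omega_1\lesssim\eta|n_1|^{-2}$ between them. So the lower bound on the derivative holds on this interval, and $|t-t'|\lesssim\eta$. Integrating over rays, the set of $a$ for which we have a triad with $|\Omega|\le\eta$ has measure $\lesssim\eta$.

Put $\ell(y):=\log^{5/4}(2+y)$ and $\eta=\gamma|n_1|^{-d}\ell(|n_1|)^{-1}|n_3|^{-d-1}$. The sum of these numbers over $n_1,n_3$ is $O(\gamma)$. Letting $\gamma\to0$, we find that for almost every $a$ all triads satisfy
\begin{equation}\label{crude}
|\Omega|\gtrsim|j_1|^{-d}\,\ell(|j_1|)^{-1}|j_3|^{-d-1}.
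\end{equation}

On a near-resonant triad $0\le\omega_1-\omega_2\le2\omega_3$, so the mean value theorem gives
\begin{equation}\label{two}
|\omega_1^s-\omega_2^s-\omega_3^s|\lesssim\omega_1^{s-1}\omega_3\lesssim|j_1|^{2s-2}|j_3|^2 .
\end{equation}
Finally,
\[
|j_1|^{-2}\lesssim A\big(|j_1|^{-d}\ell(|j_1|)^{-1}+\e\big).
\]
For $d=2$ this is seen by separating $|j_1|\le\e^{-1}$ from $|j_1|>\e^{-1}$. For $d=3$ it follows from $|j_1|^{-2}\le\e^{-1/2}(|j_1|^{-4}+\e)$. Together with \eqref{crude} and \eqref{two}, it gives \eqref{W}.
\end{proof}

\subsection{Exceptional triads}\label{triads}
For part $(ii)$ we impose a single, classical Diophantine condition, which does not involve $\beta$. Let $\|R\|$ be the largest modulus of a coefficient of the polynomial $R$.

\begin{lemma}\label{dioph}
There is $\tau_0=\tau_0(d)$ such that, for almost every $a\in[\frac14,1]^d$, one has $|R(a)|\gtrsim\|R\|^{-\tau_0}$ for all nonzero integer polynomials $R$ of degree at most $16$.
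\end{lemma}

\begin{proof}
Factor $R$ over $\mathbb C$ as a polynomial in $a_d$, and call $R_1$ its leading coefficient. H\"older's inequality gives $\int|R|^{-1/32}da_d\le C|R_1|^{-1/32}$. After $d$ such steps the leading coefficient is a nonzero integer, so $\int|R|^{-1/32}da\le C^d$. Let $m$ be the number of monomials of degree at most $16$. Then $\sum_R\|R\|^{-m-1}|R(a)|^{-1/32}$ is integrable, hence finite almost everywhere. Take $\tau_0=32(m+1)$.
\end{proof}

From now on, fix such an $a$ and any $\beta>0$. Put $\tau:=32\tau_0+30$. We call a triad \emph{exceptional} if $|\Omega|<\gamma|j_1|^{-\tau}$, where $\gamma$ is given by the next lemma.

\begin{lemma}{\bf (One triangle per scale).}\label{sparse}
For $\gamma=\gamma(a,\beta)>0$ small enough, every exceptional triad has $q_1>q_2+q_3$. Moreover, if two exceptional triads satisfy $q_1\le q_1'\le64q_1$, then each $j_i'$ equals $j_i$ up to the signs of its coordinates.
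\end{lemma}

\begin{proof}
We regard the $q_i$ as integer linear forms in $a$. Inequalities refer to their values at our fixed point. By Lemma \ref{dioph}, distinct integer forms have distinct values there.

\smallskip\noindent\emph{Step 1: a polynomial for $\beta$.} Define
\begin{gather*}
S:=\tfrac12(q_1+q_2+q_3),\qquad p_i:=q_i-S,\\
\Gamma:=p_1p_2+p_2p_3+p_3p_1,\qquad E:=p_1p_2p_3 .
\end{gather*}
For $\{i,k,l\}=\{1,2,3\}$ we have $p_i=j_k\cdot j_l$ and $p_k+p_l=-q_i$. So $S$ and the $p_i$ are integer forms. Also $p_2,p_3<0$, and
\begin{gather*}
S=q_2+q_3+p_1,\qquad\Gamma=q_2q_3-p_1^2,\qquad E=p_1(q_2q_3+p_1S),\\
\tfrac12(\omega_1^2-\omega_2^2-\omega_3^2)=q_2q_3+2p_1S+\beta p_1 .
\end{gather*}
Set
\[
P(X):=\Gamma X(X+S)-E(3X+4S).
\]
Expanding with the preceding formulas, we obtain $S\Gamma+E=q_1q_2q_3$ and
\begin{equation}\label{heron}
\begin{aligned}
4P(\beta)&=4\omega_2^2\omega_3^2-(\omega_1^2-\omega_2^2-\omega_3^2)^2\\
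&=-\Omega\,(\omega_1+\omega_2+\omega_3)\big(\omega_1^2-(\omega_2-\omega_3)^2\big).
\end{aligned}
\end{equation}
Thus $|P(\beta)|\lesssim|\Omega||j_1|^6\lesssim\gamma$ on exceptional triads.

By Lagrange's identity, $\Gamma$ is a combination of the products $a_ka_l$, $k<l$, with nonnegative integer coefficients. So either $\Gamma=0$ or $\Gamma\ge\frac1{16}$. If $\Gamma=0$, then $E=q_1q_2q_3$ and $|P(\beta)|\gtrsim1$. If $\Gamma>0\ge E$, then again $|P(\beta)|\gtrsim1$. For small $\gamma$, exceptional triads therefore have $\Gamma>0$ and $E>0$. In particular $p_1>0$, which is the first assertion. Furthermore, the three forms $q_i$ are not all proportional: otherwise $\Gamma$ would be a nonzero multiple of $q_1^2$, and would contain some $a_l^2$.

To an exceptional triad we attach the polynomial
\[
G(X):=\begin{cases}P(X)&\text{if }q_2\ne q_3,\\
(4q_2-q_1)X+4q_2^2-q_1^2&\text{if }q_2=q_3 .\end{cases}
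\]
In the second case $4q_2-q_1=4\Gamma/q_1>0$ and $G(\beta)=4\omega_2^2-\omega_1^2$. In both cases
\begin{equation}\label{Gsmall}
|G(\beta)|\lesssim\gamma|j_1|^{6-\tau}.
\end{equation}

\smallskip\noindent\emph{Step 2: $G$ is irreducible over $\Q(a_1,\dots,a_d)$.} Only the case $q_1>q_2>q_3$ needs proof. The discriminant of $P$ is
\[
(S\Gamma+E)(S\Gamma+9E)=q_1q_2q_3\,(q_1q_2q_3+8E).
\]
Suppose it is a square. If $q_i$ is proportional to neither $q_k$ nor $q_l$, then $q_i$ must divide $E$. Since
\[
8E\equiv(q_k+q_l)(q_k-q_l)^2\pmod{q_i},
\]
one of $q_k\pm q_l$ is then a multiple of $q_i$.

At least one such index $i$ exists. If $q_k$ and $q_l$ are proportional, the multiple is zero, which contradicts $q_1>q_2>q_3>0$. Otherwise the argument applies to all three indices. The $q_i$ then satisfy a linear relation, unique up to a factor, whose three coefficients have the same modulus. This means that $S$ or some $p_i$ vanishes, again a contradiction.

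\smallskip\noindent\emph{Step 3: the roots of $G$ determine the forms $q_i$.} First let $q_2\neq q_3$, and put $\Theta:=E/\Gamma>0$. We have $P/\Gamma=X^2+(S-3\Theta)X-4S\Theta$. As $S$ and $\Theta$ are positive, they are determined by $S-3\Theta$ and $S\Theta$. Hence we know
\[
p_1+p_2+p_3=-S\qquad\text{and}\qquad p_1^{-1}+p_2^{-1}+p_3^{-1}=\Theta^{-1}.
\]
Group the $p_i$ into classes of proportional forms; there are two or three classes. The reciprocals in a class do not cancel, because $p_k+p_l\ne0$. So the poles of $\Theta^{-1}$ and its residues determine the direction of each class, and the sum $v$ of the reciprocals in it. With three classes we are done.

With two classes, decomposing $-S$ along the two directions also gives the sum $u$ of each class. A single form has $uv=1$, while a pair $p,p'$ has $uv=(p+p')^2/(pp')\ne1$. This identifies the pair, and $p,p'$ are the roots of $X^2-uX+u/v$. In either case we have recovered the $q_i=S+p_i$.

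Now let $q_2=q_3$, so that $n_{3,l}=\pm n_{2,l}$ for each $l$. Split $q_2=Y_++Y_-$ according to this sign. The forms $Y_\pm$ involve disjoint sets of variables, and $q_1=4Y_+$. Since $p_1=Y_+-Y_-$ and $\Gamma=4Y_+Y_-$, we have $Y_+>Y_->0$. The root of $G$ is
\[
3Y_+^2/Y_--2Y_+-Y_- .
\]
Its denominator shows which variables occur in $Y_-$. Setting the others to zero leaves $-Y_-$. The root then determines $Y_+$, because it is increasing in $Y_+$ for $Y_+>Y_-$.

\smallskip\noindent\emph{Step 4: conclusion.} Let $G,G'$ belong to the two triads in the statement. Their coefficients are integer polynomials in $a$ of degree at most $4$ and norm $\lesssim|j_1|^8$. Their resultant $R$ in $X$ is a determinant of order at most $4$, so $\deg R\le16$ and $\|R\|\lesssim|j_1|^{32}$. Moreover $R=UG+U'G'$, where the coefficients of $U,U'$ are cofactors of that determinant. Evaluating at $X=\beta$ and using \eqref{Gsmall}, we get
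\[
|R(a)|\lesssim\gamma|j_1|^{24+6-\tau}=\gamma|j_1|^{-32\tau_0}.
\]
For small $\gamma$, Lemma \ref{dioph} forces $R\equiv0$. By Step 2, $G$ and $G'$ are proportional. By Step 3, $q_i=q_i'$ as forms, which is the second assertion.
\end{proof}

\begin{remark}\label{exact}
If $n_2=e_1+e_2$ and $n_3=e_1$, then $\Gamma,E>0$ on every torus. So $P$ has a positive root $\beta$, and \eqref{heron} shows that $\Omega=0$ for this $\beta$.
\end{remark}

\subsection{A weight for every $\beta$}\label{weight}
We first perturb $|j|^2$ so that it is conserved by near-resonant interactions with low frequencies. Put $K:=2d(d+1)$.

\begin{lemma}\label{flat}
For every $h>0$ there is a function $\lambda_h$ on $\Z^d_\nu$, invariant under sign changes of the coordinates, with $|j|^2<\lambda_h(j)\le|j|^2+h$ and such that, on near-resonant triads,
\[
\lambda_h(j_1)\ne\lambda_h(j_2)\quad\Longrightarrow\quad h\lesssim|j_3|^{2K}.
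\]
The implicit constant is independent of $h$.
\end{lemma}

\begin{proof}
Define $Q,B>0$ by $h=Q^{2d}$ and $Q=2(2B)^{d+1}$, so that $h\asymp B^K$. If $B<1$, take $\lambda_h(j)=|j|^2+h$. Otherwise set
\[
\lambda_h(j):=\max_V\big(\dist(j,V)^2+Q^{2\dim V}\big),
\]
where $V$ runs over the subspaces spanned by lattice vectors of length at most $B$, including $\{0\}$. The bounds and the symmetry are clear. We claim that, for $j,k\in\Z^d_\nu$,
\begin{equation}\label{claim}
|k|\le B,\quad|j\cdot k|\le B\quad\Longrightarrow\quad\lambda_h(j+k)\ge\lambda_h(j).
\end{equation}

It is enough to show that a maximizer $V$ for $j$ contains $k$. Let $r=\dim V$, and let $\pi$ be the orthogonal projection on $V$. Comparison with $\{0\}$ gives $|\pi j|\le Q^r$. Suppose that $k':=k-\pi k\ne0$. Independent lattice vectors span a parallelepiped of volume at least $2^{-d}$, so $|k'|\ge(2B)^{-d}$. Also $|j\cdot k'|\le|j\cdot k|+|\pi j||k|\le2BQ^r$. Replacing $V$ by $V+\R k$ therefore lowers the squared distance by
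\[
\frac{(j\cdot k')^2}{|k'|^2}\le\tfrac14Q^{2r+2}<Q^{2r+2}-Q^{2r}.
\]
This contradicts maximality and proves \eqref{claim}.

On a near-resonant triad $|j_2\cdot j_3|\lesssim1$, because $|\Omega-2j_2\cdot j_3|\le\beta$. Hence $|j_1\cdot j_3|\lesssim|j_3|^2$. Unless $B\lesssim|j_3|^2$, we may apply \eqref{claim} to both $(j_1,j_3)$ and $(j_2,j_3)$. As $\lambda_h$ is even, this gives $\lambda_h(j_1)=\lambda_h(j_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}$(ii)$]
Let $M:=K\tau$ and $s\ge M$. Call $L$ an \emph{exceptional level} if $L=q_1$ for some exceptional triad. By Lemma \ref{sparse}, consecutive exceptional levels have ratio greater than $64$. Filling the gaps with geometric progressions, we get an infinite sequence
\[
L_0=\tfrac1{256},\qquad8\le L_{n+1}/L_n\le64,
\]
which contains all exceptional levels, no two of them adjacent. The other $L_n$ are called \emph{ordinary}.

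Let $h_n:=L_n/2$ at an ordinary level. At an exceptional level let $h_n:=q_3<L_n/2$, with $q_3$ taken from the corresponding triad. Let $\chi_n$ be the indicator function of $\{\lambda_{h_n}>L_n\}$. Then
\begin{equation}\label{step}
\chi_n(j)=1\ \text{ if }|j|^2\ge L_n,\qquad\chi_n(j)=0\ \text{ if }|j|^2\le L_n-h_n .
\end{equation}
We define
\[
F:=\sum_{n\ge0}c_n\chi_n,\qquad
c_n:=\begin{cases}L_n^s&\text{if $L_n$ is ordinary},\\
F(j_3)&\text{if $L_n$ is the level of the exceptional triad $(j_1,j_2,j_3)$}.\end{cases}
\]
This is a valid recursion, since $\chi_l(j_3)=0$ for $l\ge n$. By Lemma \ref{sparse} and the symmetry of $\lambda_h$, the value $c_n$ does not depend on the triad chosen.

\smallskip\noindent\emph{$F$ is a weight.} An exceptional $c_n$ is at most $\sum_{l<n}c_l$, so induction gives $\sum_{l\le n}c_l\le2L_n^s$. Only levels below $2|j|^2$ contribute to $F(j)$, and some ordinary level lies in $[64^{-2}|j|^2,|j|^2]$. Hence $F(j)\asymp|j|^{2s}$. It follows that $c_n\lesssim h_n^s$ for all $n$.

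\smallskip\noindent\emph{Exceptional triads.} If $q_1=L_n$, then $L_n/4\le q_2<L_n-h_n$. By \eqref{step}, the $n$-th step is the only one that separates $j_1$ from $j_2$. So $F(j_1)-F(j_2)=c_n=F(j_3)$, and the left side of \eqref{W} vanishes.

\smallskip\noindent\emph{Other near-resonant triads.} If $\chi_n(j_1)\ne\chi_n(j_2)$, then $q_1/4<L_n<2q_1$ by \eqref{step}, which leaves at most one $n$. For this $n$ we have $h_n\lesssim|j_1|^2$, and $h_n\lesssim|j_3|^{2K}$ by Lemma \ref{flat}. Therefore
\[
c_n\lesssim h_n^{s-\tau/2}h_n^{\tau/2}\lesssim|j_1|^{2s-\tau}|j_3|^{M}.
\]
The term $F(j_3)\lesssim|j_3|^{2s}$ obeys the same bound. Since $|j_1|^{-\tau}\le|\Omega|/\gamma$, we obtain \eqref{W} with $A=1$ and $\e=0$.
\end{proof}

\section{Energy estimates}
Given a weight $F$, put $N(w):=\sum_jF(j)|w_j|^2\asymp\|w\|_s^2$.

\begin{proposition}{\bf (Modified energy).}\label{energy}
Let $M\ge2$, $s>M+d/2$, $A\ge1$ and $\e>0$, and let the weight $F$ satisfy \eqref{W}. There is a real cubic form $E_3$ such that, along small solutions of \eqref{weq},
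\[
|E_3(w)|\lesssim A\|w\|_s^3,\qquad
\Big|\frac d{dt}(N+E_3)(w)\Big|\lesssim A\,(\e+\|w\|_s)\,\|w\|_s^3 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{energy}}
Write $\sigma\cdot F:=\sum_i\sigma_iF(j_i)$, and define $\sigma\cdot\omega$ in the same way. Let $\mu_1\ge\mu_2\ge\mu_3$ be the numbers $|j_i|$ in decreasing order. We set
\[
E_3:=\Re\sum_{\sigma,\mathbf j}b_{\sigma,\mathbf j}\,w^\sigma_{\mathbf j},\qquad
b_{\sigma,\mathbf j}:=\frac{\sigma\cdot F}{\sigma\cdot\omega+\ii\e}\,H_{\sigma,\mathbf j}.
\]
These coefficients satisfy
\begin{equation}\label{b}
|b_{\sigma,\mathbf j}|\lesssim A\,\mu_1^{2s}\mu_3^M\lesssim A\,\mu_1^s\mu_2^s\mu_3^M .
\end{equation}
This is obvious if $|\sigma\cdot\omega|>\frac18$. Otherwise, reorder the vectors $\sigma_ij_i$ into a triad. The signs must be $\pm(+,-,-)$, since any other choice gives $|\sigma\cdot\omega|\ge\omega_3\ge\frac14$. The triad is then near-resonant, and \eqref{b} follows from \eqref{W}.

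Because $s>M+d/2$, we have $\sum_j|j|^M|u_j|\lesssim\|u\|_s$. So \eqref{b} and Young's inequality on $\ell^2\times\ell^2\times\ell^1$ give
\begin{equation}\label{tri}
\sum_{\sigma,\mathbf j}|b_{\sigma,\mathbf j}|\,|u_{j_1}|\,|u'_{j_2}|\,|u''_{j_3}|\lesssim A\|u\|_s\|u'\|_s\|u''\|_s .
\end{equation}
This proves the bound on $E_3$.

Next we differentiate along \eqref{weq}. The linear part preserves $N$. Since $H$ is real,
\begin{align*}
\frac{dN}{dt}&=\ii\sum_jF(j)\big(w_j\pa_{w_j}-\bar w_j\pa_{\bar w_j}\big)H+O(\|w\|_s^4)\\
&=\ii\sum_{\sigma,\mathbf j}(\sigma\cdot F)H_{\sigma,\mathbf j}\,w^\sigma_{\mathbf j}+O(\|w\|_s^4).
\end{align*}
Applying \eqref{tri} with one factor equal to $\pa_{\bar w}H+\mathcal R$, we also get
\[
\frac{dE_3}{dt}=\Re\Big(-\ii\sum_{\sigma,\mathbf j}(\sigma\cdot\omega)\,b_{\sigma,\mathbf j}\,w^\sigma_{\mathbf j}\Big)+O(A\|w\|_s^4).
\]
Both cubic sums have coefficients $O(\mu_1^{2s})$. All the differentiated series thus converge absolutely, with bounds locally uniform in $t$. Integrating in time and using Fubini's theorem justifies the termwise differentiation.

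Finally, $(\sigma\cdot F)H_{\sigma,\mathbf j}-(\sigma\cdot\omega)b_{\sigma,\mathbf j}=\ii\e\,b_{\sigma,\mathbf j}$. Adding the two derivatives gives
\[
\frac d{dt}(N+E_3)=-\e E_3+O(A\|w\|_s^4),
\]
and the proposition follows.\qed

\subsection{Proof of the main result}
\begin{lemma}{\bf (Bootstrap).}\label{boot}
Under the assumptions of Proposition \ref{energy} there is $c>0$, independent of $A$ and $\e$, with the following property. If $A\e\le c$, then data as in Theorem \ref{main} generate a unique solution on $[0,cA^{-1}\e^{-2}]$, and $\|\rho\|_s+\|\Pi_0^\perp\phi\|_s\lesssim\e$ on this interval.
\end{lemma}

\begin{proof}
By Lemma \ref{reduction}, $N(w(0))\le C_0\e^2$ for a fixed $C_0$. As long as $N(w)\le4C_0\e^2$, the solution continues, and Proposition \ref{energy} yields
\[
N(w(t))\le C_0\e^2+C_1\big(A\e^3+A\e^4t\big).
\]
The right side is at most $2C_0\e^2$ if $A\e\le c$ and $t\le cA^{-1}\e^{-2}$, with $c$ small. By continuity the bound persists on this whole interval. Lemma \ref{reduction} transfers it to $(\rho,\phi)$. Returning to the original time only changes $c$.
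\end{proof}

For fixed parameters, Proposition \ref{weights}$(i)$ and Lemma \ref{boot} apply to almost every $\nu$ and every $s>3d/2+3$. They give the lifespan $c\,\e^{-2}\log^{-5/4}(2+\e^{-1})$ if $d=2$, and $c\,\e^{-3/2}$ if $d=3$. Both exceed the right side of \eqref{time} for small $\e$. The full statement follows in the same way from part $(ii)$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $\nu$ in the set given by Lemma \ref{dioph}, which depends only on $d$. Let $s_0:=M+d$, with $M$ from Proposition \ref{weights}$(ii)$. For any parameters \eqref{param} and any $s\ge s_0$, that proposition provides a weight satisfying \eqref{W} with $A=1$ for every $\e\ge0$. Lemma \ref{boot} gives existence, uniqueness and the required bound up to the time $T_\e=c\,\e^{-2}$. For $\e_0$ small enough, this time satisfies \eqref{time} both for $d=2$ and for $d=3$.
\end{proof}

\begin{thebibliography}{99}

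\bibitem{BFM} D. Bambusi, R. Feola, R. Montalto, \emph{Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori}, Comm. Math. Phys. 405 (2024); arXiv:2208.00413.

\bibitem{BLM} D. Bambusi, B. Langella, R. Montalto, \emph{Growth of Sobolev norms for unbounded perturbations of the Schr\"odinger equation on flat tori}, J. Differential Equations 318 (2022); arXiv:2012.02654.

\bibitem{BM} M. Berti, A. Maspero, \emph{Long time dynamics of Schr\"odinger and wave equations on flat tori}, J. Differential Equations 267 (2019); arXiv:1811.06714.

\bibitem{Bou} J. Bourgain, \emph{Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations}, Ann. of Math. 148 (1998), 363--439.

\bibitem{Del09} J.-M. Delort, \emph{On long time existence for small solutions of semi-linear Klein--Gordon equations on the torus}, J. Anal. Math. 107 (2009), 161--194.

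\bibitem{Del10} J.-M. Delort, \emph{Growth of Sobolev norms of solutions of linear Schr\"odinger equations on some compact manifolds}, Int. Math. Res. Not. (2010), 2305--2328.

\bibitem{FGL} E. Faou, L. Gauckler, C. Lubich, \emph{Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger equation on a torus}, Comm. Partial Differential Equations 38 (2013), 1123--1140.

\bibitem{FIM} R. Feola, F. Iandoli, F. Murgante, \emph{Long-time stability of the quantum hydrodynamic system on irrational tori}, Math. Eng. 4 (2022); arXiv:2105.07243.

\bibitem{FM} R. Feola, R. Montalto, \emph{Quadratic lifespan and growth of Sobolev norms for derivative Schr\"odinger equations on generic tori}, J. Differential Equations 312 (2022); arXiv:2103.10162.

\bibitem{FMM} R. Feola, R. Montalto, F. Murgante, \emph{Quasi-resonant normal form and quadratic lifespan for 3D gravity-capillary water waves}, arXiv:2604.20968 (2026).

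\bibitem{IP} A. D. Ionescu, F. Pusateri, \emph{Long-time existence for multi-dimensional periodic water waves}, Geom. Funct. Anal. 29 (2019), 811--870.

\bibitem{Mad} E. Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. 40 (1927), 322--326.

\bibitem{Sha} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\end{thebibliography}

\end{document}
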